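\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\fr}{\mathit{fr}}

\begin{document}

\title{A short proof of soundness and completeness\\
for Naish's three-valued semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naish showed that a programmer who classifies ground atoms as true, false
or inadmissible, and checks each definition against this classification,
earns two guarantees for pure Prolog with ground negation. No answer is
wrong, and a terminating search for all solutions misses none. We obtain
both from one inequality: in the information ordering, a goal lies below
the disjunction of the goals at which its computation stops. The proof is
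an induction with one calculation for atoms and one for negation. It uses
no fixpoints, no earlier soundness theorem and no separate arguments for
truth and falsity. It applies to Naish's trees unchanged, including partial
searches and floundering.
\end{abstract}

\noindent\textbf{Keywords:} models, information ordering, SLDNF resolution,
negation, verification, inadmissibility

\section{Introduction}

A programmer who has checked every clause of a program would like to hear
that the job is done, preferably for a reason short enough to remember.
Naish \cite{Naish} supplies the first half of this wish. His intended
interpretations may leave some atoms \emph{inadmissible}, with no
requirement on how they behave. If such an interpretation is a model of the
completed program, then finite computations respect it on all other atoms.

The central result is in Section~5.4 of \cite{Naish}. It consists of a
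lemma about computation trees and three theorems drawn from it: soundness
modulo inadmissibility, soundness of finite failure, and strong completeness
for all-observations trees. We prove all four statements with their original
hypotheses. Naish's main theorem for definite programs follows too.

The difficulty is negation. Correctness of success depends on correctness
of failure and vice versa, which suggests proving two claims side by side
and exchanging them at each negated call. In the information ordering the
two claims are one, and negation is monotone. Nothing has to be exchanged,
and negation as failure becomes the substitution of one truth value for a
less informative one.

Section~2 gives the argument informally and Section~3 discusses earlier work
and what we take from it. Section~4 contains the definitions and proofs, and
relies on no cited result. Section~5 gives an example and compares the proof
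with others.

\section{Synopsis for programmers}

Rank the ratings false, inadmissible and true in that order. Give a goal the
highest rating of any of its ground instances, and give a set of alternative
goals the highest rating of any member. Now watch a computation.
\begin{enumerate}
\item Replacing a call by the body of its definition cannot disturb a rating
of true or false. This is what you checked when you verified the definition.
\item Replacing a ground negated call by its outcome cannot disturb such a
rating either, because the outcome comes from a smaller computation of the
same kind.
\end{enumerate}
So the only rating that can change is ``inadmissible''. A false query cannot
turn into an answer, and a true one cannot turn into nothing.

\section{Motivation and background}

\subsection{Earlier proofs}

Clark \cite{Clark} justified negation as failure by showing that, under the
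two-valued completion, a goal is equivalent to the disjunction of the goals
derived from it. De Giacomo \cite{DeGiacomo} used partial evaluation to
prove the related claim that a finite tree yields all correct answers.
Fitting \cite{Fitting} and Kunen \cite{Kunen} moved the completion to three
values, still requiring a head and its body to have the same value. Naish's
models drop this requirement for inadmissible heads, so Clark's equivalence
fails for them. Naish replaces it by two implications, one for true goals
and one for false goals, and proves them by simultaneous induction.

Drabent and Mi{\l}kowska \cite{DM} obtain closely related guarantees using
pairs of two-valued specifications; see \cite{Drabent} for a recent account.
They establish correctness with respect to Kunen's semantics, pass to
computations by the soundness of SLDNF resolution, and give a further
argument for completeness.

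\subsection{The information ordering}

The closest work is that of Naish and S{\o}ndergaard \cite{NS}. They observe
that Naish's arrow is the information ordering, so that intended
interpretations approximate the least fixpoint of Fitting's operator. In
their Section~12 they also view computation itself through this ordering.
(They put the inadmissible value at the top, whereas we follow \cite{Naish}
and put it at the bottom.)

Our way of stating the model condition and our step for atoms should be
credited to them. Comparing a root with the disjunction of its leaves is
Clark's idea, and the monotonicity of the connectives is standard
\cite{Fitting}. What we add is a way to carry the single inequality through
Naish's trees: calculation~(\ref{eq:neg}) below handles negated calls, and a
frontier handles unfinished searches.

\section{A proof for normal programs}

We recall the definitions of \cite{Naish}. The Herbrand universe is assumed
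to be non-empty. A \emph{goal} is a conjunction of equations, user-defined
atoms and negated user-defined atoms; the order of conjuncts is immaterial.
A program $P$ gives each user-defined predicate one definition
$p(V_1,\ldots,V_n)\leftarrow B_1\vee\cdots\vee B_k$, where the $V_j$ are
distinct variables and the $B_i$ are goals. The \emph{head instance} for an
atom $p(t_1,\ldots,t_n)$ is obtained by replacing each $V_j$ by $t_j$ and
the remaining variables by distinct new ones.

\subsection{Operational semantics}

The trees have goals as nodes, and each edge is positive or negative. The
\emph{positive nodes} of a tree or subtree are those reached from its root
along positive edges alone. A \emph{positive leaf} is a positive node with
no positive child.

A node is \emph{failed} if its equations are unsatisfiable. Suppose instead
that they are satisfiable. A literal of the node is \emph{grounded} if their
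most general unifier makes it ground. The node is \emph{successful} if it
contains only equations, and \emph{floundered} if it has other literals but
all of them are negative and not grounded.

\begin{definition}[SLDDNF tree]
Failed, successful and floundered nodes have no children. Any other node
$N=\ell\wedge R$ has a selected literal $\ell$, of one of two kinds.
\begin{enumerate}
\item $\ell$ is a user-defined atom $A$, with head instance
$A\leftarrow B_1\vee\cdots\vee B_k$. Its new variables occur nowhere on the
path from the root to $N$. The children of $N$ are the goals $B_i\wedge R$,
all positive.
\item $\ell$ is a grounded literal $\neg A$. Then $N$ has the negative child
$N^-=A\wedge C$, where $C$ consists of the equations of $N$. It has at most
one positive child $N^+$, determined by the subtree at $N^-$:
\begin{enumerate}
\item if the subtree has a successful positive node, $N^+$ is a failed node;
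\item if it is finite and all its positive leaves are failed, $N^+$ is $R$;
\item if it is finite and has a floundered positive node but no successful
one, $N^+$ is a copy of $N$.
\end{enumerate}
In all other cases $N$ has no positive child.
\end{enumerate}
\end{definition}

\begin{definition}[observations tree]
An \emph{observations tree} of an SLDDNF tree $S$ is a finite subtree $O$
with the same root such that
\begin{enumerate}
\item every leaf of $O$ is a leaf of $S$;
\item $O$ has a successful positive leaf or contains every positive node of
$S$;
\item whenever a node $N$ of $O$ selects a negative literal, the part of $O$
rooted at $N^-$ is an observations tree of the part of $S$ rooted there.
\end{enumerate}
It is an \emph{all-observations tree} if it contains every positive node of
$S$, and \emph{finitely failed} if all its positive leaves are failed.
\end{definition}

We need one notion that is not in \cite{Naish}. It records where the search
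stopped, counting alternatives that were never tried.

\begin{definition}[frontier]
A node of $S$ is \emph{expanded} if it has a positive child in $O$. The
\emph{frontier} $\fr(N)$ is $\{N\}$ if $N$ is not expanded. Otherwise it is
the union of the frontiers of all the positive children of $N$ in $S$.
\end{definition}

This recursion ends because $O$ is finite. The frontier of the root contains
every positive leaf of $O$, and for an all-observations tree it is exactly
the set of positive leaves. Now let $N$ be a node of $O$ that selects a
negative literal. Conditions 2 and 3 show that in case (a) the part of $O$
at $N^-$ has a successful positive leaf, and that in case (b) it is an
all-observations tree. Therefore
\begin{equation}\label{eq:front}
\begin{array}{l}
\text{in case (a), some node of $\fr(N^-)$ is successful;}\\
\text{in case (b), every node of $\fr(N^-)$ is failed.}
\end{array}
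\end{equation}

\subsection{Model-theoretic semantics}

An \emph{interpretation} $M$ gives each ground user-defined atom one of the
values $\F$ (false), $\I$ (inadmissible) and $\T$ (true). A ground equation
is $\T$ if its sides are identical and $\F$ otherwise. The connectives are
those of Kleene's strong logic. With $\F<\I<\T$, conjunction is minimum,
disjunction and $\exists$ are maximum, and $\neg$ exchanges $\T$ and $\F$
and fixes $\I$.

We write $|\Phi|$ for the value in $M$ of the existential closure of $\Phi$,
that is, the greatest value of a ground instance of $\Phi$. Thus $|L|=\T$
for a successful node, and $|L\theta|=\F$ for a failed node and any
substitution $\theta$.

The \emph{information ordering} is defined by $x\sqsubseteq y$ iff $x=\I$ or
$x=y$. All the connectives are monotone in it. Indeed, a maximum is $\T$
when some argument is $\T$, and $\F$ when all are $\F$, and neither
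condition is spoilt by changing arguments that are $\I$. Minimum is dual,
and negation is immediate.

\begin{definition}[model of $comp(P)$]
$M$ is a \emph{model} of $comp(P)$ if, for every ground user-defined atom
$A$ with head instance $A\leftarrow B_1\vee\cdots\vee B_k$ and new variables
$W$,
\[
M(A)\ \sqsubseteq\ M\bigl(\exists W\,(B_1\vee\cdots\vee B_k)\bigr).
\]
\end{definition}

This is Naish's condition that true heads have true bodies and false heads
have false bodies.

\subsection{Relationships between semantics}

Throughout this subsection, except in the last theorem, $M$ is a model of
$comp(P)$, $S$ is an SLDDNF tree with root $G$, and $O$ is an observations
tree of $S$. The letter $\theta$ denotes a substitution for variables of
$G$. As usual, its terms are taken to avoid the new variables introduced in
$S$.\footnote{This convention is vacuous for ground $\theta$, and it can be
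dropped from the first part of Corollary~\ref{cor:naish}. Given any
$\theta$, rename the variables of $G\theta$ apart to obtain $\theta'$. Then
$G\theta'$ is a variant of $G\theta$, and $L\theta$ is an instance of
$L\theta'$.}

\begin{lemma}\label{lem:main}
For every node $N$ of $S$ and every $\theta$,
\[
|N\theta|\ \sqsubseteq \bigvee_{L\in\fr(N)}|L\theta| .
\]
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $O$ at or below $N$, for all
$\theta$ at once. If $N$ is not expanded, the two sides are equal. Otherwise
the lemma holds for the children of $N$. By monotonicity of $\vee$, it then
suffices to show that $|N\theta|\sqsubseteq\bigvee|N'\theta|$, where $N'$
ranges over the positive children.

Suppose $N=A\wedge R$ with the atom $A$ selected. Then
\begin{equation}\label{eq:atom}
|N\theta|\ \sqsubseteq\
\Bigl|\bigl(\exists W\,(\textstyle\bigvee_i B_i)\wedge R\bigr)\theta\Bigr|
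\ =\ \bigvee_i|(B_i\wedge R)\theta| .
\end{equation}
The inequality is the model condition for each ground instance, together
with monotonicity. The equality holds because the variables $W$ occur in
neither $R$ nor $\theta$, and minimum distributes over maximum.

Suppose $N=\neg A\wedge R$ with $\neg A$ selected. In case (c) the child is
a copy of $N$ and there is nothing to prove. Otherwise put
$v=\bigvee_{L\in\fr(N^-)}|L|$. By (\ref{eq:front}), $v$ is $\T$ in case (a)
and $\F$ in case (b), so in both cases $|N^+\theta|=\neg v\wedge|R\theta|$.
The equations $C$ have a ground solution, all such solutions take $A$ to the
same atom $a$, and any other grounding makes both $N^-$ and $R$ false. Hence
$|N^-|=M(a)$ and $|N\theta|=\neg M(a)\wedge|R\theta|$. The induction
hypothesis for $N^-$, with the identity substitution, says that
$|N^-|\sqsubseteq v$. So
\begin{equation}\label{eq:neg}
|N\theta|\ =\ \neg|N^-|\wedge|R\theta|\ \sqsubseteq\
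\neg v\wedge|R\theta|\ =\ |N^+\theta| .
\end{equation}
This completes the induction.
\end{proof}

Everything else is read off from the case $N=G$. We begin with Naish's
lemma.

\begin{corollary}\label{cor:naish}
If $|G\theta|=\F$ then $|L\theta|=\F$ for every positive leaf $L$ of $O$.
If $|G\theta|=\T$ and $O$ is an all-observations tree then $|L\theta|=\T$
for some positive leaf $L$ of $O$.
\end{corollary}
\begin{proof}
When the left side in Lemma~\ref{lem:main} is $\F$ or $\T$, the right side
equals it. The frontier of $G$ includes the positive leaves, and for an
all-observations tree it contains nothing else.
\end{proof}

\begin{theorem}[soundness modulo inadmissibility]\label{thm:sound}
If $L$ is a successful positive leaf of $O$, then every ground instance
$G\theta$ with $|L\theta|=\T$ is true or inadmissible in $M$.
\end{theorem}
\begin{proof}
The right side in Lemma~\ref{lem:main} is $\T$, so the left is $\T$ or $\I$.
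\end{proof}

\begin{theorem}[soundness of finite failure]
If $O$ is finitely failed, then no instance of $G$ is true in $M$.
\end{theorem}
\begin{proof}
By condition 2, $O$ is an all-observations tree. The right side in
Lemma~\ref{lem:main} is therefore $\F$, so $|G|$ is not $\T$.
\end{proof}

\begin{theorem}[strong completeness for all-observations trees]
If $O$ is an all-observations tree and $G\theta$ is true in $M$, then
$|L\theta|=\T$ for some positive leaf $L$ of $O$.
\end{theorem}
\begin{proof}
We have $|G\theta|=\T$, so Corollary~\ref{cor:naish} applies.
\end{proof}

Floundered leaves are allowed in all of these arguments, and $S$ may be
infinite. For a program without negation, Naish also uses a weaker notion:
$M$ is a \emph{model of $P$} if every ground clause instance with a false
head has a false body.

\begin{theorem}[soundness for admissible atoms]
Let $P$ be a program without negation and $M$ a model of $P$. A ground atom
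that has a successful derivation and is not inadmissible is true in $M$.
\end{theorem}
\begin{proof}
Form $M'$ from $M$ by making every true user-defined atom inadmissible. The
false atoms are unchanged, and so are the false bodies, since there is no
negation. No head is true in $M'$, so $M'$ is a model of $comp(P)$. A
successful derivation is an observations tree with one branch. By
Theorem~\ref{thm:sound} the atom is not false in $M'$, and hence not false
in $M$.
\end{proof}

\section{An example and a comparison}

Take the usual definition of \texttt{member/2}. Let its atoms be
inadmissible when the second argument is not a list, and give them the
expected values otherwise. This is a model. With leftmost selection, the
goal
\begin{center}
\verb@member(X, [a,b]), not member(X, [a|z])@
\end{center}
has a finite tree whose positive leaves are all failed except one, which
succeeds with \texttt{X = b}. Lemma~\ref{lem:main} takes the following
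forms.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Value of \texttt{X} & \texttt{a} & \texttt{b} & \texttt{c}\\
\hline
Goal & $\I$ & $\I$ & $\F$\\
\hline
Frontier & $\F$ & $\T$ & $\F$\\
\hline
\end{tabular}
\end{center}
The first two columns show why an inequality is needed: the computation can
resolve $\I$ in either direction. If heads and bodies always have equal
values in $M$ (Naish's \emph{strong models}), the same proof works with $=$
in place of $\sqsubseteq$ and gives Clark's equivalence in $M$.

The proof in \cite{Naish} argues the atom step twice, once for truth and
once for falsity; here it is (\ref{eq:atom}). It has separate arguments for
successful and failed subsidiary trees, and the second splits again into a
direct argument and one by contradiction; here all of these are
(\ref{eq:neg}). Its soundness theorem also passes to a new tree for an
instance of the goal, whereas we keep one tree throughout.

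Proofs that go through the semantics of Fitting or Kunen can be brief once
the soundness of SLDNF resolution is granted. That theorem, however, needs
its own induction over nested trees, and a comparison of the intended
interpretation with the semantics must be added to it. In \cite{DM,Drabent}
completeness is a further step, and is stated for main trees that do not
flounder. Lemma~\ref{lem:main} does all this work with the one induction
over trees. Those papers do prove more in other respects, since they cover
all three-valued consequences of the completion and the subsumption of
non-ground instances by computed answers. Naish's theorems need neither.

\section{Conclusion}

Naish's model condition says that a ground call carries no more information
than the body of its definition. Lemma~\ref{lem:main} says the same of a
goal and the outcome of any finite observation of it. To get from one to the
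other we needed only that the connectives, including negation, are monotone,
and that a grounded call has a single value. Absence of wrong answers and
absence of missing answers are the false and true cases of that one
statement.

\end{document}
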